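# Divergent Trajectories of Cones in Arithmetic Homogeneous Spaces of Arbitrary Rational Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be an arithmetic subgroup of a semisimple group $G$, and let $A$ be a closed convex cone in a maximal $\mathbb R$-split torus. With no restriction on the ranks of $G$, we give a necessary and sufficient condition for $A$ to have a divergent trajectory in $G/\Gamma$. When the condition fails, every trajectory contains a proper path which stays in a compact set. We also determine when one compact set meets all trajectories of $A$. Finally, we disprove both conjectures of Solan and Tamam on trajectories whose dimension equals the rational rank.

## 1. Introduction

Fix a connected semisimple $\mathbb Q$-group $\mathbf G$ of rational rank $r\ge1$. Put $G=\mathbf G(\mathbb R)$, and let $\Gamma\subset \mathbf G(\mathbb Q)$ be an arithmetic subgroup. Trajectories of diagonalizable semigroups which escape to infinity in $G/\Gamma$ have been studied since Dani [D] identified singular systems of linear forms with such trajectories.

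In the space of lattices, escape means that the shortest vector tends to zero. Sometimes finitely many fixed rational subspaces are responsible for this. In Khintchine's examples of singular vectors, infinitely many subspaces take turns. This leads to two questions. **Which semigroups $A$ have a divergent trajectory? When finitely many rational subspaces are responsible, what can they look like?**

For a subgroup $A$ of a split torus, much is known.

- If $\dim A>r$, there are no divergent trajectories. This was proved by Tomanov and Weiss [TW] for the maximal torus, by Chatterjee and Morris [CM] for $r=2$, and by Weiss [W2] in general.
- If $\dim A=r$, Solan and Tamam [ST] showed that finitely many rational parabolic subgroups account for any divergent trajectory.
- If $0<\dim A<r$ and $\mathbf G$ is almost $\mathbb Q$-simple, Tamam [T2] constructed divergent trajectories with no such finite description.

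The study of cones began with Weiss [W1]. It was continued by Tamam [T1], who treated groups whose rational and real ranks both equal two. For a cone, dimension does not decide whether divergent trajectories exist.

Theorem 1.3 answers the first question for all cones in all ranks. Concerning the second, Solan and Tamam ended the introduction of [ST] with two conjectures. Theorems 1.5 and 1.6 show that both are false.

### 1.1. The Main Results

Let $S$ be a maximal $\mathbb Q$-split torus and $T\supset S$ a maximal $\mathbb R$-split torus, with Lie algebras $\mathfrak s\subset\mathfrak t$. Let $W$ be the real Weyl group, and let
$$\mathrm{pr}:\mathfrak t\to\mathfrak s$$
be the orthogonal projection for the Killing form. Write $\pi:G\to G/\Gamma$ for the quotient map.

**Definition 1.1.** A **closed cone** is a semigroup $A=\exp\mathfrak a$, where $\mathfrak a\subset\mathfrak t$ is a closed convex cone. Connected subgroups are included. A trajectory $Ax$ is **divergent** if the map $a\mapsto ax$ is proper.

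The cones of [W1, T1] are exponentials of polyhedra. A polyhedron lies within bounded distance of its recession cone, so our results on divergence apply to them too.

For a maximal $\mathbb Q$-parabolic subgroup $P$, let $v_P$ be a non-zero rational vector in the top exterior power of the Lie algebra of its unipotent radical.

**Definition 1.2.** A finite set $\mathcal P$ of maximal $\mathbb Q$-parabolic subgroups **explains** the trajectory $A\pi(g)$ if
$$\min_{P\in\mathcal P}\|a g v_P\|\to0\quad\text{as } a\to\infty \text{ in } A.$$

Such a trajectory is divergent. It is degenerate, and hence obvious, in the terminology of [T1].

**Theorem 1.3.** *For a closed cone $A=\exp\mathfrak a$ the following are equivalent.*

1. *$A$ has a divergent trajectory in $G/\Gamma$.*
2. *$A$ has a trajectory which is explained by a finite set of maximal $\mathbb Q$-parabolic subgroups.*
3. *There is $w\in W$ such that $\mathrm{pr}(wt)\neq0$ for all non-zero $t\in\mathfrak a$.*

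*If (3) fails, then for each compact $K\subset G/\Gamma$ there is a compact $K'$ with the following property. For every $x\in K$ there is a proper continuous path $a:[0,\infty)\to A$ with $a(0)=e$ and $a(s)x\in K'$ for all $s$.*

The substance of the theorem is its last assertion. Condition (3) fails for every subgroup of dimension greater than $r$. So we recover the theorem of [W2], with the additional conclusion that the set of returns to a compact set has an unbounded connected component.

As an example, let $\Gamma=\mathrm{SL}_n(\mathcal O_F)$, where $F$ is totally real of degree $m$. An element of $\mathfrak t$ is a tuple $(t^1,\dots,t^m)$ of traceless diagonal matrices. Condition (3) asks for permutations $w_1,\dots,w_m$ such that $w_1t^1+\dots+w_mt^m$ does not vanish on $\mathfrak a\setminus\{0\}$.

The next result is a companion to Theorem 1.3.

**Theorem 1.4.** *Let $A=\exp\mathfrak a$ be a closed cone. Some compact set $K_0\subset G/\Gamma$ meets every trajectory of $A$ if and only if $\mathrm{pr}(w\mathfrak a)=\mathfrak s$ for all $w\in W$. In that case $K_0$ can be chosen so that, for each compact $K$, a bounded subset of $A$ suffices to move each point of $K$ into $K_0$.*

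For $A=T$ this is due to Tomanov and Weiss [TW]. For generic subgroups see [ST], and for arbitrary subgroups see Zhang and Zhang [ZZ]. What is new here is the case of cones.

Now let $A$ be a subgroup of dimension $r$. An **apartment** is the set of maximal $\mathbb Q$-parabolic subgroups containing a given maximal $\mathbb Q$-split torus. The following two statements are conjectured in [ST, §1.3].

**Apartment Conjecture.** Every divergent trajectory of $A$ is explained by an apartment.

**Finite Witness Conjecture.** For all compact sets $K\subset K_1\subset G/\Gamma$ there is a compact $K_2$ with the following property. Suppose $\pi(g)\in K$ and the set $\{a\in A:a\pi(g)\in K_2\}$ is compact. Then there are finitely many $\mathbb Q$-representations $\varrho_j$, rational vectors $v_j$, and bounded open neighborhoods $U_j$ of $0$ such that:

- $\varrho_j(g')v_j\in U_j$ implies $\pi(g')\notin K_1$, for all $g'\in G$;
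- every $a\in A$ outside a compact set satisfies $\varrho_j(ag)v_j\in U_j$ for some $j$.

The word "bounded" does not appear in [ST], but the statement is empty without it. One could embed $G$ in a matrix algebra, let $v_1$ be the identity matrix, and let $U_1$ be the complement of $\pi^{-1}(K_1)$.

When the rational and real ranks agree, both statements follow from [TW].

**Theorem 1.5.** *The Apartment Conjecture is false, already for $r=2$.*

1. *Let $F$ be a real quadratic field and $\Gamma=\mathrm{SL}_2(\mathcal O_F)^2$. There is a two-dimensional subgroup $A$ for which no finite list $\mathcal P_1,\dots,\mathcal P_m$ of finite sets has the property that every divergent trajectory is explained by a $\mathbf G(\mathbb Q)$-conjugate of some $\mathcal P_i$.*
2. *Let $F$ be a totally real quartic field and $\Gamma=\mathrm{SL}_3(\mathcal O_F)$. Then $A=\exp\mathfrak s$ has a divergent trajectory which no apartment explains.*

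**Theorem 1.6.** *The Finite Witness Conjecture is false for a four-dimensional subgroup $A$ when $\Gamma=\mathrm{SL}_2(\mathbb Z)^2\times \mathrm{SL}_2(\mathcal O_F)^2$ and $F$ is real quadratic.*

Solan and Tamam expected the second conjecture to hold at least for generic $A$. This is correct.

**Corollary 1.7.** *Suppose that $\dim A=r$ and $\mathrm{pr}(w\mathfrak a)=\mathfrak s$ for all $w\in W$. Then the Finite Witness Conjecture holds for $A$, with $K_2$ independent of $K$ and $K_1$.*

**Remark 1.8.** We do not determine in general which cones have a non-obvious divergent trajectory.

### 1.2. Structure

In §2 we introduce a depth function on $G/\Gamma$ and collect the facts we need from reduction theory.

The main step is Proposition 3.1, proved in §3. Deep in a cusp, a trajectory follows a Levi subgroup, up to a unipotent error. By induction we choose directions which keep the Levi part from rising. If the error stays bounded, we are done. If it grows, it pulls the point out of the cusp by more than the induction has lost. Unlike [W2, ST, ZZ], the argument uses no covering theorem.

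Theorems 1.3 and 1.4 and Corollary 1.7 are proved in §4. Theorems 1.5 and 1.6 are proved in §5 and §6, which do not depend on §3 or §4.

## 2. Preliminary Results

We refer to [BT] for the structure of reductive groups and to [B] for reduction theory.

### 2.1. Depth

Fix a minimal $\mathbb Q$-parabolic subgroup $B\supset Z_G(S)$, with unipotent radical $N$ and simple rational roots $\Delta$. For $I\subset\Delta$ we use the following notation.

- $P_I\supset B$ is the parabolic subgroup whose Levi subgroup $L_I\supset T$ has simple roots $I$. Thus $P_\emptyset=B$ and $P_\Delta=G$.
- $N_I^-$ is the unipotent radical of the opposite parabolic subgroup.
- $W(I)$ and $W_{\mathbb Q}(I)$ are the real and rational Weyl groups of $L_I$, and $W_{\mathbb Q}=W_{\mathbb Q}(\Delta)$.

Choose a maximal compact subgroup $G_c$ whose Cartan involution acts by $-1$ on $\mathfrak t$. Elements $w\in W(I)$ have representatives $\bar w\in G_c\cap L_I$. Elements $\sigma\in W_{\mathbb Q}$ have representatives $\bar\sigma\in\mathbf G(\mathbb Q)$.

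For $\alpha\in\Delta$ put $v_\alpha=v_{P_{\Delta\setminus\{\alpha\}}}$. Its $S$-weight $\chi_\alpha$ is a positive multiple of the corresponding fundamental weight. We use $G_c$-invariant Euclidean norms for which the weight spaces of $T$ are orthogonal and $\|v_\alpha\|=1$. Define $D(g)\in\mathfrak s$ and $d(g)\in\mathbb R$ by
$$\chi_\alpha(D(g))=-\log\|gv_\alpha\|\quad(\alpha\in\Delta),\qquad d(g)=\chi(D(g)),\qquad \chi=\sum_{\alpha\in\Delta}\chi_\alpha .$$

We have $Z_G(S)=M\exp\mathfrak s$, where all $\mathbb Q$-characters of $Z_G(S)$ take the values $\pm1$ on $M$, and $\mathfrak t\cap\operatorname{Lie}(M)=\ker\mathrm{pr}$. Hence, for $k\in G_c$, $b\in B$ and $t\in\mathfrak t$,
$$D(kgb)=D(g)+D(b),\qquad D(\exp t)=-\mathrm{pr}(t). \tag{2.1}$$
Also, $D(g'g)-D(g)$ is bounded uniformly in $g$ when $g'$ stays in a compact set.

We extend each $\chi_\alpha$ to $\mathfrak t$ through $\mathrm{pr}$. If $\alpha\notin I$, then $P_I$ preserves the line through $v_\alpha$, and $\chi_\alpha$ is $W(I)$-invariant.

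Since $\chi$ is strictly dominant, for each $I$ we can write
$$\chi=\chi_I+\sum_{\alpha\in I}a_{I,\alpha}\,\alpha,\qquad \chi_I\in\operatorname{span}\{\chi_\beta:\beta\notin I\},\quad a_{I,\alpha}>0. \tag{2.2}$$

### 2.2. Reduction Theory

There is a finite set $\mathcal C\subset\mathbf G(\mathbb Q)$ such that $\mathcal Q=\Gamma\mathcal C$ satisfies $\mathbf G(\mathbb Q)=\mathcal Q\,\mathbf B(\mathbb Q)$ [B, §15]. For $q,q'\in\mathcal Q$, let $\sigma(q,q')\in W_{\mathbb Q}$ index the rational Bruhat cell containing $q^{-1}q'$. Then $q'\in qP_I$ if and only if $\sigma(q,q')\in W_{\mathbb Q}(I)$. Put
$$u_{q,I}(g)=\sup\{d(gq'):q'\in\mathcal Q\cap qP_I\},\qquad u(g)=\sup_{q'\in\mathcal Q}d(gq').$$
The function $u$ is defined on $G/\Gamma$.

**Lemma 2.1.** *There is $c>0$ such that the following hold for all $g\in G$, $q,q'\in\mathcal Q$ and $I\subset\Delta$.*

1. *If $q'\in qP_I$ and $\alpha\notin I$, then $q'v_\alpha=\lambda\, qv_\alpha$ with $\big|\log|\lambda|\big|\le c$.*
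2. *For $\sigma=\sigma(q,q')$ and every $\alpha\in\Delta$, we have $\chi_\alpha(D(gq'))\le(\sigma\chi_\alpha)(D(gq))+c$.*
3. *Some $q''\in\mathcal Q\cap qP_I$ satisfies $\alpha(D(gq''))\ge-c$ for all $\alpha\in I$. We call such a $q''$ **$I$-reduced** for $g$.*
4. *A subset of $G/\Gamma$ is relatively compact if and only if $u$ is bounded above on it.*

*Proof.* The vectors $q^{-1}q'v_\alpha$ are rational, with bounded denominators. In (1) this applies to both $\lambda$ and $\lambda^{-1}$, which gives the bound.

For (2), the Bruhat decomposition gives $q^{-1}q'v_\alpha=v'+v''$. Here $v'$ is a non-zero multiple of $\bar\sigma v_\alpha$, and $v''$ is a sum of vectors of higher $S$-weights. The denominators of $v'$ are bounded, so $\|v'\|\ge e^{-c}$. Write
$$gq=k\,m\exp(-D(gq))\,n,\qquad k\in G_c,\ m\in M,\ n\in N.$$
The component of $k^{-1}gq'v_\alpha$ of weight $\sigma\chi_\alpha$ is $\pm e^{-(\sigma\chi_\alpha)(D(gq))}v'$. This proves (2).

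Statement (3) is the theorem that finitely many rational translates of a Siegel set contain a fundamental domain [B, §13], applied to the Levi quotient of $qP_Iq^{-1}$. The constant is uniform because these parabolic subgroups fall into finitely many $\Gamma$-conjugacy classes.

For (4), the vectors $qv_\alpha$ lie in fixed lattices, so $u$ is bounded on compact sets. Conversely, if $u(g)$ is bounded above and $q$ is $\Delta$-reduced for $g$, then $D(gq)$ is bounded by (2.2). Since $MN$ is compact modulo arithmetic subgroups, $\pi(g)$ lies in a compact set. ∎

**Lemma 2.2.** *There is $c_1\geq1$ such that the following hold whenever $q$ is $I$-reduced for $g$. Put $D=D(gq)$.*

1. *$\chi(D)\le u_{q,I}(g)\le\chi(D)+c_1$.*
2. *Let $J\subset I$ and $L\ge0$, and suppose $\alpha(D)\ge L$ for all $\alpha\in I\setminus J$. Then every $q'\in\mathcal Q\cap qP_I$ with $q'\notin qP_J$ satisfies*
$$d(gq')\le\chi(D)+c_1-L/c_1.$$

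*Proof.* For $\sigma\in W_{\mathbb Q}(I)$ we have $\chi-\sigma\chi=\sum_{\alpha\in I}m_\alpha\alpha$ with $m_\alpha\ge0$. Since $\chi$ is strictly dominant, $m_\alpha>0$ whenever the reflection in $\alpha$ occurs in a reduced word for $\sigma$. So if $\sigma\notin W_{\mathbb Q}(J)$, then $m_\alpha>0$ for some $\alpha\in I\setminus J$. There are finitely many $\sigma$. Both claims follow by summing Lemma 2.1(2) over $\alpha\in\Delta$. ∎

**Lemma 2.3.** *There are a finite set $\mathcal P$ of maximal $\mathbb Q$-parabolic subgroups and constants $C,\delta>0$ such that, for all $t\in\mathfrak t$,*
$$\min_{P\in\mathcal P}\|\exp(t)v_P\|\le Ce^{-\delta\|\mathrm{pr}(t)\|}.$$

*Proof.* The vector $\bar\sigma v_\alpha$ is an eigenvector of $\exp t$, with eigenvalue $e^{(\sigma\chi_\alpha)(\mathrm{pr}(t))}$. Choose $\sigma$ so that $\sigma^{-1}\mathrm{pr}(t)$ is antidominant. Then $(\sigma\chi_\alpha)(\mathrm{pr}(t))\le-\delta\|\mathrm{pr}(t)\|$ for some $\alpha$. ∎

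### 2.3. The Position of a Parabolic Subgroup

The first part of the next lemma is a form of the bounded Bruhat decomposition of [ST, Thm. 2.1], which refines [T1, Thm. 3.1].

**Lemma 2.4.** *Let $J\subset I\subset\Delta$.*

1. *There is a compact set $\Omega_{I,J}\subset N_J^-\cap L_I$ with $P_I=\bigcup_{w\in W(I)}\bar w\,\Omega_{I,J}\,P_J$.*
2. *For $n\in N_\emptyset^-$ and $\alpha\in\Delta$ we have $\|nv_\alpha\|\ge1$.*
3. *There is a proper continuous function $\varphi_J:N_J^-\to[0,\infty)$ such that*
$$d(np)\le d(p)-\varphi_J(n)\qquad(n\in N_J^-,\ p\in P_J).$$

*Proof.* By the real Bruhat decomposition, the $W(I)$-translates of the open cell cover the compact space $P_I/P_J$. Shrinking this open cover gives (1).

For (2), note that $nv_\alpha-v_\alpha$ is a sum of vectors of lower weights, and so is orthogonal to $v_\alpha$.

For (3), write $p=kb$ with $k\in G_c\cap L_J$ and $b\in B$. By (2.1),
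$$d(np)-d(p)=d(k^{-1}nk).$$
Put $\varphi_J(n)=\min_{k\in G_c\cap L_J}\left(-d(k^{-1}nk)\right)$. This is non-negative by (2), since $L_J$ normalizes $N_J^-$. The map $n\mapsto(nv_\alpha)_{\alpha\in\Delta}$ is injective on $N_\emptyset^-$. Orbits of unipotent groups are closed, so this map is proper. Together with (2), this shows that $\varphi_J$ is proper. ∎

## 3. Paths of Bounded Depth

Let $\mathcal T\subset\mathfrak t$ be finite. A **$\mathcal T$-path** is a continuous piecewise linear map $\tau:[0,\infty)\to\mathfrak t$ with $\tau(0)=0$, with derivative in $\mathcal T$, and with finitely many breaks in each bounded interval.

**Proposition 3.1.** *Let $I\subset\Delta$, and let $\mathcal T\subset\mathfrak t$ be a finite set such that:*

- *(i) $\chi_\alpha(t)=0$ for all $t\in\mathcal T$ and $\alpha\notin I$;*
- *(ii) for every $w\in W(I)$, some $t\in\mathcal T$ satisfies $\mathrm{pr}(w^{-1}t)=0$.*

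*Then there is $\kappa\geq0$ with the following property. For all $g\in G$ and $q\in\mathcal Q$ with $gq\in P_I$, there is a $\mathcal T$-path $\tau$ such that*
$$u_{q,I}(\exp(\tau(s))g)\le u_{q,I}(g)+\kappa\qquad\text{for all }s\ge0 .$$

*Proof.* We use induction on $|I|$. If $I=\emptyset$, then (i) says that $\mathrm{pr}$ vanishes on $\mathcal T$. By (2.1), $u_{q,\emptyset}$ is then constant along every $\mathcal T$-path.

Let $I\ne\emptyset$, and write $f=u_{q,I}$. Implied constants depend only on the data fixed in §2.

**Step 1. Choice of constants.** For $J\subsetneq I$ and $w\in W(I)$, put
$$\mathcal T_{J,w}=\{w^{-1}t:\ t\in\mathcal T,\ \chi_\alpha(w^{-1}t)=0\text{ for all }\alpha\notin J\}.$$
This set satisfies (i) for $J$. To check (ii), let $w'\in W(J)$, and choose $t\in\mathcal T$ with $\mathrm{pr}(w'^{-1}w^{-1}t)=0$. For $\alpha\notin J$ the form $\chi_\alpha$ is $W(J)$-invariant, so $w^{-1}t\in\mathcal T_{J,w}$.

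We now fix the following constants, in order.

- $\kappa_0$ is the largest of the constants given by the induction hypothesis for the pairs $(J,\mathcal T_{J,w})$.
- $c_2$ bounds $|d(ng')-d(g')|$ for all $g'\in G$, all $J\subsetneq I$ and all $n\in\Omega_{I,J}$.
- $c_3$ bounds the same quantity for all $J\subsetneq I$ and all $n\in N_J^-$ with $\varphi_J(n)\le\kappa_0+c_2+1$.
- $0=\ell_0<\ell_1<\dots<\ell_r$ grow fast enough for (3.5) below to hold.

**Step 2. The base level.** Put $\beta=\chi_I(D(gq))$. Let $g'$ be any point reached from $g$ along a $\mathcal T$-path. Then $g'q\in P_I$. By (i) and Lemma 2.1(1),
$$\chi_I(D(g'q'))=\beta+O(1)\qquad\text{for all }q'\in\mathcal Q\cap qP_I.$$
Choose such a $q'$ which is $I$-reduced for $g'$, and put $D=D(g'q')$. By (2.2) and Lemma 2.2(1),
$$f(g')=\beta+\sum_{\alpha\in I}a_{I,\alpha}\,\alpha(D)+O(1). \tag{3.1}$$
In particular $f(g')\ge\beta-O(1)$.

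Call $g'$ **low** if $\alpha(D)\le \ell_r$ for all $\alpha\in I$, and **high** otherwise. From a low point we move for unit time in an arbitrary direction of $\mathcal T$. By (3.1), during this move
$$f\le\beta+\kappa_1,$$
where $\kappa_1$ is independent of $g$ and $q$.

**Step 3. The move from a high point.** Let $g'$ be high. At most $r-1$ of the numbers $\alpha(D)$, $\alpha\in I$, are at most $\ell_r$. So one of the $r$ intervals $(\ell_j,\ell_{j+1}]$ contains none of them. For this $j$ put
$$J=\{\alpha\in I:\alpha(D)\le \ell_j\}\subsetneq I .$$
By Lemma 2.4(1) we can write $g'=\bar wng_1$, where $w\in W(I)$, $n\in\Omega_{I,J}$ and $g_1q'\in P_J$. Then
$$D(g_1q')=D+O(1),\qquad u_{q',J}(g_1)\le f(g')+c_2 .$$

The induction hypothesis gives a $\mathcal T_{J,w}$-path $\tau'$ such that $g_1(s)=\exp(\tau'(s))g_1$ satisfies
$$u_{q',J}(g_1(s))\le f(g')+c_2+\kappa_0\qquad\text{for all }s\geq 0. \tag{3.2}$$
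We follow the $\mathcal T$-path $w\tau'$ from $g'$. Its points are
$$g'(s)=\exp(w\tau'(s))g'=\bar w\,n(s)\,g_1(s),\qquad n(s)=\exp(\tau'(s))\,n\exp(-\tau'(s))\in N_J^- .$$
Lemma 2.4(3) with $p=e$ gives $\varphi_J(n(0))\le c_2$. Let $s_1\in(0,\infty]$ be the first time at which $\varphi_J(n(s))=\kappa_0+c_2+1$. We claim that
$$f(g'(s))\le f(g')+c_2+\kappa_0\quad(s\le s_1),\qquad f(g'(s_1))\le f(g')-1\quad\text{if }s_1<\infty. \tag{3.3}$$

To prove this, fix $s\le s_1$ and $q''\in\mathcal Q\cap qP_I$. We bound $d(g'(s)q'')$ in two cases.

*Case 1: $q''\in q'P_J$.* Then $g_1(s)q''\in P_J$. By Lemma 2.4(3) and (3.2),
$$d(g'(s)q'')\le f(g')+c_2+\kappa_0-\varphi_J(n(s)).$$
This is the bound required in (3.3).

*Case 2: $q''\notin q'P_J$.* Choose $q_2\in\mathcal Q\cap q'P_J$ which is $J$-reduced for $g_1(s)$, and put $D_2=D(g_1(s)q_2)$. We first compare $D_2$ with $D$.

For $\alpha\notin J$, the definition of $\mathcal T_{J,w}$ and Lemma 2.1(1) give $\chi_\alpha(D_2-D)=O(1)$. By (3.2) and Lemma 2.2(1), $\chi(D_2)\le\chi(D)+\kappa_0+O(1)$. Applying (2.2) for $J$, we obtain
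$$\sum_{\alpha\in J}a_{J,\alpha}\,\alpha(D_2)\le\sum_{\alpha\in J}a_{J,\alpha}\,\alpha(D)+\kappa_0+O(1).$$
For $\alpha\in J$ we have $\alpha(D_2)\ge-c$ and $-c\le\alpha(D)\le \ell_j$. So $\alpha(D_2-D)=O(\ell_j+\kappa_0+1)$ for these $\alpha$.

The forms $\alpha\in J$ and $\chi_\alpha$, $\alpha\notin J$, make up a basis of $\mathfrak s^*$. Hence there is $c_4$, depending only on the data of §2, such that
$$\alpha(D_2)\ge L:=\ell_{j+1}-c_4(\ell_j+\kappa_0+1)\qquad(\alpha\in I\setminus J). \tag{3.4}$$
The requirement on the sequence $(\ell_j)$ in Step 1 is that, for every $j$,
$$\ell_{j+1}-c_4(\ell_j+\kappa_0+1)\ge c_1(c_1+c_2+c_3+\kappa_0+1). \tag{3.5}$$
By (3.4), $q_2$ is $I$-reduced for $g_1(s)$. Lemma 2.2(2), (3.2) and (3.5) now give
$$d(g'(s)q'')\le d(g_1(s)q'')+c_3\le\chi(D_2)+c_1-L/c_1+c_3\le f(g')-1 .$$
This proves (3.3).

**Step 4. Concatenation.** Start at $g$, and repeatedly perform the move of Step 2 or Step 3, according as the current point is low or high. If a move has $s_1=\infty$, the path is complete.

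A finite move from a high point lowers $f$ by at least $1$, and $f\ge\beta-O(1)$. So only finitely many such moves occur in a row. Each move from a low point takes unit time. The construction therefore defines a $\mathcal T$-path on $[0,\infty)$.

At the start of every move, $f\le\max(f(g),\beta+\kappa_1)$. Along the whole path, $f$ exceeds this number by at most $c_2+\kappa_0$. Since $\beta\le f(g)+O(1)$, the proposition follows. ∎

## 4. Proofs of Theorems 1.3 and 1.4

### 4.1. Proof of Theorem 1.3

The implication (2)⇒(1) holds because a fixed non-zero rational vector cannot become arbitrarily short on $\pi^{-1}(K)$ when $K$ is compact.

Assume (3). Since $\mathfrak a$ is a closed cone, $\|\mathrm{pr}(wt)\|\ge\delta'\|t\|$ on $\mathfrak a$ for some $\delta'>0$. We have $\exp(t)\bar w^{-1}=\bar w^{-1}\exp(wt)$. By Lemma 2.3, a finite set explains $A\pi(\bar w^{-1})$. This gives (2).

Now assume that (3) fails. For each $w\in W$ choose a non-zero $t_w\in\mathfrak a$ with $\mathrm{pr}(w^{-1}t_w)=0$. We first arrange that these vectors lie in an open half-space.

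Put $\mathfrak l=\mathfrak a\cap(-\mathfrak a)$. There is a linear form $\lambda$ which vanishes on $\mathfrak l$ and is positive on $\mathfrak a\setminus\mathfrak l$. Choose a linear form $\lambda'$ which vanishes at none of the $t_w$. Change the signs of those $t_w$ which lie in $\mathfrak l$, so that $\lambda'$ is positive on them. For small $\epsilon>0$, the form $\lambda+\epsilon\lambda'$ is positive on all of $\mathcal T=\{t_w:w\in W\}$.

Thus every $\mathcal T$-path is proper and lies in $\mathfrak a$. Proposition 3.1 with $I=\Delta$ gives, for each $x\in G/\Gamma$, such a path with
$$u(\exp(\tau(s))x)\le u(x)+\kappa\qquad(s\ge0).$$
By Lemma 2.1(4), this proves the last assertion of the theorem. In particular, no trajectory diverges, so (1)⇒(3). ∎

### 4.2. Proof of Theorem 1.4

Suppose that $\mathrm{pr}(w\mathfrak a)\ne\mathfrak s$ for some $w$. This set is a convex cone, so there is a unit vector $\xi\in\mathfrak s$ with $\langle\xi,wt\rangle\ge0$ for all $t\in\mathfrak a$. For $s>0$ and $t\in\mathfrak a$ we have
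$$\exp(t)\bar w^{-1}\exp(s\xi)=\bar w^{-1}\exp(wt+s\xi),\qquad \|\mathrm{pr}(wt+s\xi)\|\ge s .$$
By Lemma 2.3, the trajectory $A\pi(\bar w^{-1}\exp(s\xi))$ misses any given compact set once $s$ is large.

For the converse, identify $\mathfrak s$ with $\mathfrak s^*$. Let $\Xi$ be the set of dominant unit vectors; these are non-negative combinations of the $\chi_\alpha$. Put
$$\nu(g)=\sup\{\xi(D(gq)):q\in\mathcal Q,\ \xi\in\Xi\}.$$
If $q$ is $\Delta$-reduced for $g$, then $D(gq)$ is within bounded distance of the dominant chamber. Together with Lemma 2.1(2), this gives
$$\nu(g)=\|D(gq)\|+O(1).$$
So $\nu$ is bounded above on exactly the same sets as $u$. The theorem follows by iterating the next lemma, taking for $K_0$ the closure of $\{\nu\le R\}$.

**Lemma 4.1.** *Assume that $\mathrm{pr}(w\mathfrak a)=\mathfrak s$ for all $w\in W$. There is $R$ such that, whenever $\nu(g)\ge R$, some $t\in\mathfrak a$ with $\|t\|\le R$ satisfies $\nu(\exp(t)g)\le\nu(g)-1$.*

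*Proof.* Otherwise there are $g_k$ with $\nu(g_k)\to\infty$ such that
$$\nu(\exp(t)g_k)>\nu(g_k)-1\qquad\text{for all }t\in\mathfrak a\text{ with }\|t\|\le k.$$
Let $q_k$ be $\Delta$-reduced for $g_k$, and put $D_k=D(g_kq_k)$. By Lemma 2.4(1), after passing to a subsequence,
$$g_kq_k=\bar wn_kb_k,\qquad n_k\in\Omega_{\Delta,\emptyset},\quad b_k\in B,$$
with $w$ fixed. We may also assume that $D_k/\|D_k\|\to\xi_0\in\Xi$.

Let $c_5$ bound $\|D(ng)-D(g)\|$ for $n\in\Omega_{\Delta,\emptyset}$ and $g\in G$. By the hypothesis, we can fix $t\in\mathfrak a$ with $\xi_0(\mathrm{pr}(w^{-1}t))\ge c_5+3$. By Lemma 2.4(2) and (2.1),
$$\xi_0\big(D(\exp(t)g_kq_k)\big)\le\xi_0\big(D(\exp(w^{-1}t)b_k)\big)\le\xi_0(D_k)-3. \tag{4.1}$$

For large $k$ choose $q'_k\in\mathcal Q$ and $\xi_k\in\Xi$ with $\xi_k(D(\exp(t)g_kq_k'))\ge\nu(g_k)-2$. The vectors
$$E_k=D(\exp(t)g_kq_k')-D(g_kq_k')$$
are bounded, since $t$ is fixed. The definition of $\nu$ gives
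$$\xi_k(E_k)\ge-2. \tag{4.2}$$

We may assume that $\sigma=\sigma(q_k,q_k')$ is constant and that $\xi_k\to\xi_\infty\in\Xi$. By Lemma 2.1(2),
$$(\sigma\xi_k)(D_k)\ge\|D_k\|-O_t(1),$$
so $\sigma\xi_\infty=\xi_0$. Both $\xi_\infty$ and $\xi_0$ are dominant. Hence $\xi_\infty=\xi_0$ and $\sigma\in W_{\mathbb Q}(J)$, where $J=\{\alpha\in\Delta:\langle\alpha,\xi_0\rangle=0\}$.

It follows that $q'_k\in q_kP_J$. Now $\xi_0$ is a combination of the $\chi_\alpha$ with $\alpha\notin J$, and for these $\alpha$ the vectors $q_k'v_\alpha$ and $q_kv_\alpha$ are proportional. Therefore
$$\xi_0(E_k)=\xi_0\big(D(\exp(t)g_kq_k)-D_k\big)\le-3$$
by (4.1). Since $\xi_k\to\xi_0$ and $E_k$ is bounded, this contradicts (4.2). ∎

### 4.3. Proof of Corollary 1.7

Take $K_2=K_0$ from Theorem 1.4. Suppose that $\{a\in A:ax\in K_0\}$ is bounded. Every return of the trajectory to a given compact set lies within bounded distance, in $A$, of a return to $K_0$. Hence $Ax$ is divergent.

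By [ST, Thm. 1.3], a divergent trajectory $A\pi(g)$ with $\dim A=r$ is obvious. That is, there are finitely many $\mathbb Q$-representations $\varrho_j$ and non-zero rational vectors $v_j$ such that $\min_j\|\varrho_j(ag)v_j\|\to0$ as $a\to\infty$. Take for $U_j$ a small ball around $0$ which is disjoint from $\varrho_j(\pi^{-1}(K_1))v_j$. ∎

## 5. Proof of Theorem 1.5

Let $F$ be a totally real field of degree $m$, and let $G=\mathrm{SL}_n(\mathbb R)^m$ have the $\mathbb Q$-structure given by restriction of scalars. The maximal $\mathbb Q$-parabolic subgroups are the stabilizers $P_V$ of the proper non-zero subspaces $V\subset F^n$. Let $V^j\subset\mathbb R^n$ be the real span of the $j$-th conjugate of $V$.

Fix $g=(g_1,\dots,g_m)\in G$. For $t=(t^1,\dots,t^m)\in\mathfrak t$, put
$$\mu_t(V)=\sum_{j=1}^m\max\Big\{\sum_{i\in E}t^j_i:\ \text{the Plücker coordinate of }g_jV^j\text{ indexed by }E\text{ is non-zero}\Big\}.$$
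The norm of $g'v_{P_V}$ is a constant times the product of the $n$-th powers of the norms of the Plücker vectors of the $g'_jV^j$. Indeed, both functions of $g'$ are left $G_c$-invariant and transform by the same character under $P_V$. Hence
$$\log\|\exp(t)gv_{P_V}\|=n\mu_t(V)+O_{g,V}(1).$$

The function $t\mapsto\mu_t(V)$ is convex and positively homogeneous. So a finite set of subspaces explains $A\pi(g)$ if and only if, for each non-zero $t\in\mathfrak a$, one of them has $\mu_t(V)<0$. The same holds for products of such groups.

### 5.1. Proof of (1)

Let $F$ be real quadratic, and put
$$H=\mathrm{SL}_2(\mathbb R)^2,\qquad G=H\times H,\qquad a(s)=\operatorname{diag}(e^s,e^{-s}).$$
Let
$$A=\big\{\big((a(x),a(y)),\,(a(x+y),a(x-y))\big):x,y\in\mathbb R\big\}.$$

Choose distinct points $p_1,\dots,p_4\in\mathbb P^1(\mathbb Q)$. Let $h=(h_1,h_2)\in H$, where $h_1$ sends $p_1,p_3$ to the first and second coordinate axes, and $h_2$ does the same for $p_2,p_4$. Points of this kind were studied by Tomanov [To]. Put $g=(h,h)$.

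In the first factor of $G$, the values of $\mu$ at $p_1,p_2,p_3,p_4$ are
$$x+|y|,\qquad |x|+y,\qquad -x+|y|,\qquad |x|-y .$$
At every other point of $\mathbb P^1(F)$ the value is $|x|+|y|$. So some value is negative exactly when $|x|\ne|y|$. Likewise, some value in the second factor is negative exactly when $xy\ne0$. Every non-zero $(x,y)$ satisfies one of these conditions, so $A\pi(g)$ is divergent.

In each of the four directions $(\pm1,0)$ and $(0,\pm1)$, exactly one maximal $\mathbb Q$-parabolic subgroup has negative $\mu$. These four subgroups are the stabilizers of $p_1,\dots,p_4$ in the first factor. Every set which explains the trajectory must therefore contain them.

The cross-ratio of $p_1,\dots,p_4$ is invariant under $\mathbf G(\mathbb Q)$, and it can take infinitely many values. A finite list of finite sets produces only finitely many cross-ratios. This proves (1). ∎

### 5.2. Proof of (2)

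Now let $n=3$ and $m=4$. An element $t=(t_1,t_2,t_3)\in\mathfrak s$, with $t_1+t_2+t_3=0$, acts in the same way at all four places.

Choose $p_1,\dots,p_4\in\mathbb P^2(\mathbb Q)$ in general position. Let $g_j\in\mathrm{SL}_3(\mathbb R)$ send the three points other than $p_j$, in increasing order of index, to the three coordinate axes. Then all coordinates of $g_jp_j$ are non-zero. Writing $t_*=\max_it_i$, we get
$$\mu_t(p_1)=3t_1+t_*,\qquad \mu_t(p_2)=t_1+2t_2+t_*,$$
$$\mu_t(p_3)=2t_2+t_3+t_*,\qquad \mu_t(p_4)=3t_3+t_* .$$

Take indices modulo $4$. The following table lists vectors $\tau_k$ at which both $p_k$ and $p_{k+1}$ have negative $\mu$.

| $k$ | $\tau_k$ | $\mu_{\tau_k}(p_k)$ | $\mu_{\tau_k}(p_{k+1})$ |
|---|---|---|---|
| 1 | $(-1,-1,2)$ | $-1$ | $-1$ |
| 2 | $(1,-2,1)$ | $-2$ | $-2$ |
| 3 | $(2,-1,-1)$ | $-1$ | $-1$ |
| 4 | $(-1,2,-1)$ | $-1$ | $-1$ |

Let $\Sigma_k$ be the closed sector spanned by $\tau_{k-1}$ and $\tau_k$, with the origin removed. Since $\tau_2=\tau_1+\tau_3$ and $\tau_1+\tau_3+\tau_4=0$, these sectors cover $\mathfrak s\setminus\{0\}$. By convexity, $\mu_t(p_k)<0$ on $\Sigma_k$. Hence $A\pi(g)$ is divergent.

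To see that no apartment explains it, we use the standard inequality
$$\mu_t(V+V')+\mu_t(V\cap V')\le\mu_t(V)+\mu_t(V'),\qquad \mu_t(0)=\mu_t(F^3)=0. \tag{5.1}$$
Indeed, let $E_s$ be the span of the coordinate vectors with $t_i\le s$. The $j$-th summand of $\mu_t(V)$ equals
$$t_*\dim V-\int_{-\infty}^{t_*}\dim(g_jV^j\cap E_s)\,ds,$$
and the integrand is supermodular in $V$.

Call a point or a line of $\mathbb P^2(F)$ *negative at $t$* if $\mu_t<0$ on it. By (5.1):

- the line through two distinct negative points is negative;
- every negative point lies on every negative line.

Suppose that an apartment $\mathcal A$ explains the trajectory. It consists of the vertices and sides of a triangle, so some $p_k$ is not in $\mathcal A$. For $t\in\Sigma_k$, choose $V\in\mathcal A$ which is negative at $t$, and put
$$\Lambda(t)=V+p_k.$$
By the two facts above, $\Lambda(t)$ is a negative line through $p_k$.

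This line does not depend on the choice of $V$. Suppose $V'\in\mathcal A$ is another choice.

- If $V$ and $V'$ are both points, the line joining them is negative, and so contains $p_k$.
- If one is a point and the other is a line, the line contains both that point and $p_k$.
- If they were distinct lines, they would meet at $p_k$. This is impossible, since $p_k$ is not a vertex of the triangle.

Negativity is an open condition in $t$, so $\Lambda$ is constant on the connected set $\Sigma_k$. At $\tau_{k-1}$ it contains $p_{k-1}$, and at $\tau_k$ it contains $p_{k+1}$. Thus $p_{k-1},p_k,p_{k+1}$ are collinear, a contradiction. ∎

## 6. Proof of Theorem 1.6

We keep the notation $F$, $H$ and $a(s)$ of §5.1, and put $n(\theta)=\begin{pmatrix}1&\theta\\0&1\end{pmatrix}$. Vectors in $\mathbb R^2$ carry the maximum norm.

The two Hilbert modular factors will confine the returns of a trajectory to a thin cone of directions. In that cone we run an alternating construction in the manner of Khintchine.

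### 6.1. A Trajectory in the Hilbert Modular Space

Let $v\mapsto v'$ denote Galois conjugation. For $(h_1,h_2)\in H$ put
$$\delta(h_1,h_2)=\inf_{0\ne v\in\mathcal O_F^2}\|h_1v\|\,\|h_2v'\| .$$
By Mahler's criterion and the unit theorem, the sets $\{\delta\ge\epsilon\}$ are compact in $H/\mathrm{SL}_2(\mathcal O_F)$ and exhaust it. Let
$$b(x,z)=(a(z+x),a(z-x)),\qquad h=(e,n(-1)).$$

**Lemma 6.1.** *For all $x,z\in\mathbb R$,*
$$\delta(b(x,z)h)\le\min\big(e^{2z},\,e^{-2\min(|x|,z)}\big).$$
*For $z\ge0$ we have $\delta(b(0,z)h)\ge1/2$.*

*Proof.* The vectors $(1,0)$, $(0,1)$ and $(1,1)$ give the values $e^{2z}$, $e^{-2\min(x,z)}$ and $e^{-2\min(-x,z)}$, respectively. This proves the first claim.

For the second, the product attached to $v=(p,q)$ is
$$\max(e^z|p|,\,e^{-z}|q|)\cdot\max(e^z|p'-q'|,\,e^{-z}|q'|).$$
If $p=0$, it is at least $|qq'|\ge1$. If $p\ne0$, the second factor is at least $e^{-z}|p'|/2$, because $z\ge0$. The product is then at least $|pp'|/2\ge1/2$. ∎

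### 6.2. The Example

Let $G=\mathrm{SL}_2(\mathbb R)^2\times H^2$, so that $r=4$. Let $A$ consist of the elements
$$a(y,x)=\big(a(y_1),\,a(y_2),\,b(x_1,z_1),\,b(x_2,z_2)\big),\qquad z_1=2y_1-y_2,\quad z_2=2y_2-y_1,$$
with $y,x\in\mathbb R^2$. Put
$$K=K_1=\{n(\theta)\mathrm{SL}_2(\mathbb Z):\theta\in[0,1]\}^2\times\{\delta\ge1/2\}^2 .$$

Let $K_2$ be any compact set. Choose $L\ge1$ so that, on $K_2$, the first two lattices have no non-zero vector shorter than $e^{-2L}$, and the last two components have $\delta\ge e^{-2L}$.

Choose irrational numbers $\theta_1,\theta_2\in(0,1)$ whose convergent denominators $1=q_{j,0}<q_{j,1}<\cdots$ have the following property: in the sequence
$$0,\ \log q_{1,1},\ \log q_{2,1},\ \log q_{1,2},\ \log q_{2,2},\ \dots \tag{6.1}$$
each term after the first exceeds twice its predecessor by at least $20L$.

To achieve this, take the $k$-th partial quotient of $\theta_j$ in $\{N_{j,k},N_{j,k}+1\}$, where $N_{1,1},N_{2,1},N_{1,2},\dots$ grow fast enough. There are uncountably many independent choices for each of $\theta_1$ and $\theta_2$. So we may also assume that they are algebraically independent. Put
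$$g=\big(n(\theta_1),\,n(\theta_2),\,b(0,8L)h,\,b(0,8L)h\big).$$
By Lemma 6.1, $\pi(g)\in K$.

**Lemma 6.2.** *The set $\{a\in A:a\pi(g)\in K_2\}$ is compact.*

*Proof.* Suppose that $a(y,x)\pi(g)\in K_2$. By Lemma 6.1, for $j=1,2$,
$$z_j\ge-9L,\qquad \min(|x_j|,\,8L+z_j)\le L. \tag{6.2}$$

The lattice $a(y_j)n(\theta_j)\mathbb Z^2$ has a non-zero vector shorter than $e^{-2L}$ if $y_j<-2L$. It also has one, given by the $k$-th convergent, if
$$\log q_{j,k}+2L<y_j<\log q_{j,k+1}-2L.$$
Hence there are $k,l\ge0$ with
$$|y_1-\log q_{1,k}|\le2L,\qquad |y_2-\log q_{2,l}|\le2L .$$

Suppose that $(k,l)\ne(0,0)$, and let $\Lambda$ be the larger of the two logarithms. By (6.1), the smaller is at most $(\Lambda-20L)/2$. So one of $z_1,z_2$ is at most
$$(\Lambda-20L)+4L-(\Lambda-2L)=-14L,$$
contrary to (6.2).

Thus $|y_1|,|y_2|\le2L$, and so $8L+z_j\ge2L$. Now (6.2) gives $|x_j|\le L$. The set in question is therefore bounded, and it is closed. ∎

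It remains to show that finitely many witnesses do not suffice. Let $a_s=a((s,s),0)$. Then
$$a_sg=\big(a(s)n(\theta_1),\,a(s)n(\theta_2),\,g'_s\big),\qquad g'_s=\big(b(0,8L+s)h,\ b(0,8L+s)h\big).$$
By Lemma 6.1, $\pi(e,e,g_s')\in K_1$ for all $s\ge0$.

**Lemma 6.3.** *Let $v$ be a rational vector in a $\mathbb Q$-representation $(\varrho,V)$ of $G$. Either $v$ is fixed by the first two factors of $G$, or $\|\varrho(a_sg)v\|\to\infty$ as $s\to\infty$.*

*Proof.* Over $\mathbb Q$ we have a decomposition
$$V=\bigoplus_{i,j}\operatorname{Sym}^i\otimes\operatorname{Sym}^j\otimes V_{ij},$$
where each $V_{ij}$ is a $\mathbb Q$-representation of $H^2$. Suppose that $v$ has a non-zero component with $(i,j)\ne(0,0)$. Write its coordinates in the monomial bases as $v_{kl}\in V_{ij}(\mathbb Q)$.

The highest weight component of $\varrho(a_sg)v$ in this summand is
$$e^{(i+j)s}\,g'_s\,f,\qquad f=\sum_{k,l}\theta_1^k\theta_2^l\,v_{kl}.$$

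Let $V^-$ be the space of vectors $f'\in V_{ij}(\mathbb R)$ with $g'_sf'\to0$. It is the image under $(h,h)^{-1}$ of the sum of the negative weight spaces of the one-parameter group $s\mapsto(b(0,s),b(0,s))$. So it is defined over a number field. It contains no non-zero rational vector, because $g'_s$ stays in a compact set modulo $\mathrm{SL}_2(\mathcal O_F)^2$.

Since $\theta_1$ and $\theta_2$ are algebraically independent, $f\in V^-$ would force all $v_{kl}$ to lie in $V^-$, and hence to vanish. So $f\notin V^-$. Then $\|g'_sf\|$ is bounded away from zero for $s\ge0$, and the lemma follows. ∎

Let $(\varrho,v,U)$ be any witness as in the Finite Witness Conjecture. If $v$ is fixed by the first two factors, then
$$\varrho(a_sg)v=\varrho(e,e,g'_s)v\notin U\qquad(s\ge0),$$
because $\pi(e,e,g'_s)\in K_1$. Otherwise Lemma 6.3 shows that $\varrho(a_sg)v\notin U$ for all large $s$, because $U$ is bounded.

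So any finite family of witnesses misses $a_s$ for all large $s$. The compact set $K_2$ was arbitrary. Together with Lemma 6.2, this proves Theorem 1.6. ∎
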